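\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lr}{\underline{r}}
\newcommand{\ur}{\overline{r}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\uy}{\overline{y}}

\begin{document}

\title{Sharp bounds on full treatment effects\\ without a double exclusion restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
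\maketitle

\begin{abstract}
\noindent An instrument often moves individuals through only some parts of a program. For programs with two parts, \citet{NO} bound the local average full treatment effect (LAFTE) by assuming that the instrument reaches the second part only through the first. We remove this double exclusion restriction and derive the exact identified set for any number of parts and any outcome distribution with a finite mean. The set is governed by the range of possible complier shares. We give a formula for this range, which has a closed form for two parts. We also obtain all testable implications of the model, and the exact identified set when treatment response is monotone for each individual.
\end{abstract}

\section{Introduction}

This paper derives the exact identified set for the local average full treatment effect (LAFTE) with one binary instrument and a treatment that has any number of parts. The LAFTE compares receiving all parts with receiving none, among the individuals whose treatment responds to the instrument. These compliers include movers, whom the instrument induces into only some of the parts.

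\citet{NO}, henceforth NO, introduce the LAFTE and bound it in their Theorem~1. They consider two parts and impose monotone treatment response (MTR), monotone treatment selection (MTS), and a positive response, all in expectation. They also impose a double exclusion restriction, under which the instrument affects the second part only through the first. This restriction removes two of the four mover types. It is rejected in one of their four applications, and they regard it as doubtful in another. Their conclusion names programs with more than two parts as a possible extension.

We drop the double exclusion restriction and the limit of two parts, and we add no new kind of assumption. Let $D_\land$ and $D_\lor$ indicate full treatment and any treatment, and let $\Delta\E[\,\cdot\,|Z]$ denote a difference in means between the two values of the instrument. For a nonnegative outcome $Y$ and a nonnegative reduced form, the sharp bounds are
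\begin{align}\label{eq:intro}
\frac{\Delta\E[Y|Z]}{\uc}\;\le\;\text{LAFTE}\;\le\;
\frac{\Delta\E[D_\land Y|Z]}{\Delta\E[D_\land|Z]}+\frac{\Delta\E[(1-D_\lor)Y|Z]}{\uc},
\end{align}
where $\uc$ is the largest share of compliers that the data and the assumptions allow. Theorem~\ref{thm:main} expresses $\uc$ as the smallest adjusted first stage among all increasing integer scores of the treatment path. The minimum has a closed form for two parts, and for any number of parts if individuals can only drop out or only enter late. The theorem also covers outcomes and reduced forms of either sign.

The bounds of NO have the first stage for the first part in place of $\uc$. We show that double exclusion holds exactly when the complier share equals this first stage, which is the smallest value it could have. This gives a proof that their bounds are sharp under their assumptions. It also shows that both bounds can fail without double exclusion, even when the data contain no evidence against it.

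Two further results complete the analysis. Proposition~\ref{prop:test} gives necessary and sufficient conditions for the data to be consistent with the model. Theorem~\ref{thm:manski} derives the identified set under the individual-level MTR assumption of \citet{manski1997}. The largest complier share is then obtained from scores that also increase in the outcome, and the bounds can be strictly narrower than \eqref{eq:intro}.

Three lines of earlier work are close to ours. First, \citet{vohra} study the contrast between minimum and maximum treatment among compliers when treatment is totally ordered. They show that the assumptions of \citet{angrist1995} leave it unrestricted, and they derive sharp bounds under a range of further assumptions. \citet{rose} study the restriction that all compliers start from no treatment, and \citet{ferman} bound dynamic effects with a static instrument. In our setting, treatment paths are only partially ordered and every upward transition is allowed.

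Second, \citet{kwon} extend the test of \citet{kitagawa} to a binary instrument and a multivalued or multidimensional treatment. They cap the share of noncompliers at each treatment value by the overlap of two outcome distributions, and check the caps with a linear program in the type shares. For a scalar monotone treatment they solve this program in closed form. We borrow their cap, and our formula for $\uc$ reduces to their closed form for a totally ordered treatment when the mean restrictions do not bind. \citet{miranda} uses network flows, and \citet{kaido} use graphs, to derive testable implications of related models.

Third, \citet{semenova} characterize effects within principal strata of unidentified size through a general fractional program. With a finitely supported outcome, generic programs of this kind can compute bounds like ours numerically. We solve the problem for the LAFTE analytically and without restricting the support. The proofs use trimming as in \citet{horowitz} and \citet{lee}, together with duality for flows and for optimal transport. \citet{nutz} and \citet{cote} study transport under an order constraint on the real line.

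Section~\ref{sec:setup} sets out the parameter and the assumptions, and Section~\ref{sec:movers} describes what the instrument reveals about movers. Section~\ref{sec:main} contains the identification results, and Section~\ref{sec:app} illustrates them. Section~\ref{sec:conc} concludes.

\section{Full treatment effect with many treatment parts}\label{sec:setup}

We observe an instrument $Z\in\{0,1\}$, a treatment path $D=(D_1,\dots,D_T)$, and a real outcome $Y$. The path lies in a set $\cD\subseteq\{0,1\}^T$ that contains no treatment, $\zero=(0,\dots,0)$, and full treatment, $\one=(1,\dots,1)$. The other paths are called partial, and we write $\cP=\cD\setminus\{\zero,\one\}$. Paths are ordered componentwise, and $d<e$ means that $d\le e$ and $d\ne e$.

\subsection{Causal parameter of interest}

Let $D(z)$ be the path taken when $Z=z$, so that $D=D(Z)$. Let $Y(d)$ be the potential outcome under path $d$, assumed to have a finite mean. The compliers, their share, and the LAFTE are
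\[
C=\{D(1)\ne D(0)\},\qquad c=\Prob[C],\qquad \theta=\E[Y(\one)-Y(\zero)|C].
\]
The identified set of a parameter consists of its values across all distributions of potential paths and outcomes that satisfy the stated assumptions and reproduce the distribution of $(Z,D,Y)$.

\subsection{Assumptions}

Write $\Delta\E[A|Z]=\E[A|Z=1]-\E[A|Z=0]$, and define $\Delta\Prob[\,\cdot\,|Z]$ in the same way. We maintain the assumptions of \citet{imbens1994}, applied to the whole path.

\begin{assumption}[Instrumental variable assumptions]\label{ass:iv}\
\begin{enumerate}
\item (Independence) $(D(0),D(1),\{Y(d)\}_{d\in\cD})\perp Z$, with $0<\Prob[Z=1]<1$.
\item (Relevance) $\Delta\Prob[D=\one|Z]>0$.
\item (Monotonicity) $D(1)\ge D(0)$.
\item (Exclusion) $Y=Y(D)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Mean restrictions]\label{ass:mean}\ \\
For every $d\in\cP$, whenever the conditioning events have positive probability:
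\begin{enumerate}
\item (MTR) $\E[Y(\one)-Y(d)|C,D(1)=d]\ge0$ and $\E[Y(d)-Y(\zero)|C,D(0)=d]\ge0$.
\item (MTS) $\E[Y(\one)|C,D(1)=d]\le\E[Y(\one)|C,D(1)=\one]$.
\item (Positive response) $\E[Y(\zero)|C,D(0)=d]\ge0$.
\end{enumerate}
\end{assumption}

The MTS condition is a version of the assumption of \citet{manski2000}. It states that compliers who reach full treatment do at least as well under it, on average, as compliers who stop short.

The double exclusion restriction of NO says that $D_2$ depends on $Z$ only through $D_1$. In terms of paths, and for any $T$, it reads
\begin{align}\label{eq:de}
D_1(1)=D_1(0)\quad\Longrightarrow\quad D(1)=D(0).
\end{align}
We do not impose \eqref{eq:de}. With $T=2$ and \eqref{eq:de}, Assumptions~\ref{ass:mean}.1 and \ref{ass:mean}.3 are the corresponding conditions in Theorem~1 of NO. Assumption~\ref{ass:mean}.2 is then a weighted average of their two MTS inequalities, and hence weaker.

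\section{Instrumental variables with unrestricted movers}\label{sec:movers}

\subsection{Model and notation}

The bounds involve five observed moments:
\begin{gather*}
\rho=\Delta\E[Y|Z],\qquad a=\Delta\Prob[D=\one|Z],\qquad b=-\Delta\Prob[D=\zero|Z],\\
m=\Delta\E[Y\ind\{D=\one\}|Z]/a,\qquad B=-\Delta\E[Y\ind\{D=\zero\}|Z].
\end{gather*}
For each path $d$, define the observed measures
\[
P_{zd}=\Prob[D=d,\,Y\in\cdot\,|Z=z],\qquad \Delta_d=P_{1d}-P_{0d},\qquad O_d=P_{1d}-\Delta_d^+,
\]
where $\Delta_d^+$ is the positive part of $\Delta_d$. The measure $O_d$ is the overlap, or pointwise minimum, of $P_{0d}$ and $P_{1d}$. We write $|\mu|=\mu(\R)$ for the mass of a nonnegative measure.

A complier departs from $D(0)$ and arrives at $D(1)$. The unobserved outcome distributions of the compliers who arrive at $d$ and who depart from $d$ are
\[
M_d=\Prob[C,\,D(1)=d,\,Y(d)\in\cdot\,],\qquad N_d=\Prob[C,\,D(0)=d,\,Y(d)\in\cdot\,].
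\]
With $r_d=|M_d|$, the complier share is $c=\sum_{d\ne\zero}r_d$. A set $U\subseteq\cD$ is an upper set if $d\in U$ and $d\le e$ imply $e\in U$. Its set of minimal elements is denoted by $\min U$.

\subsection{What IV can identify about arrivals}

\begin{lemma}[Arrivals, first stages, and reduced form]\label{lem:arr}\ \\
Assumption~\ref{ass:iv} implies the following.
\begin{enumerate}
\item $M_d-N_d=\Delta_d$ and $\Delta_d^+\le M_d\le P_{1d}$ for all $d$. Moreover, $M_\zero=N_\one=0$.
\item $r_\one=a$ and $\E[Y(\one)|C,D(1)=\one]=m$.
\item $|N_\zero|=b$ and $\E[Y(\zero)\ind\{C,D(0)=\zero\}]=B$.
\item $\rho=\E[(Y(D(1))-Y(D(0)))\ind\{C\}]$.
\item For every upper set $U\subseteq\cD\setminus\{\zero\}$,
\begin{align}\label{eq:upper}
\sum_{d\in\min U}r_d\le\Delta\Prob[D\in U|Z].
\end{align}
\end{enumerate}
\end{lemma}
Appendix~\ref{app:lem} contains the proof.

At a partial path, the data reveal only the difference between arrivals and departures. One individual who moves from $00$ to $11$, together with one who stays at $10$, produces the same cell counts as two individuals who move from $00$ to $10$ and from $10$ to $11$. The complier share is therefore not point identified in general.

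Assumption~\ref{ass:mean} limits the arrivals further. By MTR and MTS, those who arrive at $d$ have a mean outcome of at most $m$. By MTR and positive response, those who depart from $d$ have a nonnegative mean outcome. For $d\in\cP$ we therefore define
\begin{align}\label{eq:Id}
I_d=\Big\{|M|:\ \Delta_d^+\le M\le P_{1d},\ \ \int y\,d\Delta_d\le\int y\,dM\le m|M|\Big\},
\end{align}
where $M$ ranges over measures on $\R$. This set can be computed by trimming. Let $Q_d$ be the quantile function of $O_d$, defined on $(0,|O_d|)$, and let $\eta_d=\int y\,d\Delta_d^+$.

\begin{lemma}[Admissible arrivals]\label{lem:int}\ \\
Let $d\in\cP$. A number $r$ belongs to $I_d$ if and only if $x=r-|\Delta_d^+|$ lies in $[0,|O_d|]$ and
\begin{align}\label{eq:trim}
\max\Big\{\eta_d+\int_0^xQ_d,\ \int y\,d\Delta_d\Big\}\le\min\Big\{\eta_d+\int_{|O_d|-x}^{|O_d|}Q_d,\ mr\Big\}.
\end{align}
The set $I_d$ is either empty or a closed interval $[\lr_d,\ur_d]$. Under Assumptions~\ref{ass:iv} and \ref{ass:mean} it contains $r_d$. If $Y\ge0$ and $\int(y-m)\,dP_{1d}\le0$, then $\ur_d=\Prob[D=d|Z=1]$.
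\end{lemma}
Appendix~\ref{app:lem} contains the proof. For full treatment we set $I_\one=\{a\}$, so that $\lr_\one=\ur_\one=a$.

\section{Movers without a double exclusion restriction}\label{sec:main}

\subsection{The identified set for the LAFTE}

A \emph{score} is a function $\phi:\cD\to\mathbb{Z}$ with $\phi(d)\le\phi(e)$ whenever $d\le e$. Its step at a path $d\ne\zero$ is
\[
\delta_\phi(d)=\phi(d)-\max_{d'<d}\phi(d').
\]

\begin{theorem}[Identified set for the LAFTE]\label{thm:main}\ \\
Under Assumptions~\ref{ass:iv} and \ref{ass:mean}, the identified set for $(c,\theta)$ is
\begin{align}\label{eq:joint}
\Big\{(c,\theta):\ \lc\le c\le\uc,\quad \frac{\rho}{c}\le\theta\le m-\frac{B}{c}\Big\},
\end{align}
where $\lc=\sum_{d\ne\zero}\lr_d$ and
\begin{align}\label{eq:cbar}
\uc=\min_{\text{scores }\phi}\Big\{\Delta\E[\phi(D)|Z]+\sum_{d:\,\delta_\phi(d)=0}\ur_d-\sum_{d:\,\delta_\phi(d)\ge2}(\delta_\phi(d)-1)\,\lr_d\Big\}.
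\end{align}
The identified set for $\theta$ is the interval
\[
\big[\min\{\rho/\lc,\ \rho/\uc\},\ \ m-\min\{B/\lc,\ B/\uc\}\big].
\]
If $\rho\ge0$ and $Y\ge0$, this interval is $[\rho/\uc,\ m-B/\uc]$, as in \eqref{eq:intro}.
\end{theorem}
Appendix~\ref{app:main} contains the proof.

The formula for $\uc$ is a counting argument. If every step of a score equals one, each complier raises the score by at least one, so the first stage of the score bounds the complier share from above. Compliers who arrive where the step is zero may go uncounted, and the first sum adds the largest possible number of them. Compliers who arrive where the step exceeds one are counted more than once, and the second sum removes the smallest possible excess. The theorem shows that the best such count is attained. It can be computed as a minimum-cost flow on $\cD$.

The number of parts received is a score, so $\uc\le\Delta\E[D_1+\dots+D_T|Z]$. Each complier adds at most $T$ parts, so also $\uc\le T\lc$.

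In the leading designs the minimum is explicit. Call $\cD$ \emph{layered} if it splits into sets $L_0=\{\zero\},L_1,\dots,L_n=\{\one\}$ such that $d<e$ exactly when $d$ lies in a lower layer than $e$. Every design with two parts is layered. So is every design with only dropout or only late entry, and every ordered dose.

\begin{corollary}[Closed forms]\label{cor:closed}\ \\
Under Assumptions~\ref{ass:iv} and \ref{ass:mean}, a layered design has
\[
\uc=\sum_{k=1}^n\min\Big\{\sum_{d\in L_k}\ur_d,\ \Delta\Prob[D\in L_k\cup\dots\cup L_n|Z]\Big\}.
\]
For $\cD=\{0,1\}^2$ this gives $\uc=a+\min\{b,\ \ur_{10}+\ur_{01}\}$. If in addition $Y\ge0$ and $\E[Y|D=d,Z=1]\le m$ for each partial path that occurs when $Z=1$, then
\begin{align}\label{eq:two}
\uc=\min\big\{\Delta\E[D_1+D_2|Z],\ \ \Delta\E[D_1D_2|Z]+\Prob[D_1\ne D_2|Z=1]\big\}.
\end{align}
\end{corollary}
Appendix~\ref{app:cor} contains the proof.

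The last sum in \eqref{eq:cbar} is needed once there are three parts. Take $\cD=\{000,100,010,011,111\}$. Suppose that each partial path has the same probability in both arms and has $\ur_d\ge a$. The inequalities \eqref{eq:upper} reduce to $r_{100}+r_{010}\le a$ and $r_{100}+r_{011}\le a$, which gives $\uc=3a-\lr_{100}$. The score with values $(0,2,1,2,3)$ attains this minimum. Since $\lr_{100}\ge|\Delta^+_{100}|$, a shift in the outcome distribution at path $100$ lowers $\uc$, although the probability of that path does not change.

\begin{corollary}[The role of double exclusion]\label{cor:de}\ \\
Under Assumptions~\ref{ass:iv} and \ref{ass:mean}, $c\ge\Delta\E[D_1|Z]$, with equality if and only if \eqref{eq:de} holds. The data are consistent with adding \eqref{eq:de} if and only if $\lc=\Delta\E[D_1|Z]$. With \eqref{eq:de} added, the identified set for $\theta$ is
\begin{align}\label{eq:NO}
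\Big[\frac{\rho}{\Delta\E[D_1|Z]},\ \ m-\frac{B}{\Delta\E[D_1|Z]}\Big].
\end{align}
For $T=2$, this is the interval in Theorem~1 of NO, and each of its points is attained under their assumptions.
\end{corollary}
Appendix~\ref{app:cor} contains the proof.

NO infer sharpness from the fact that their bounds coincide when there are no movers. Corollary~\ref{cor:de} establishes it when movers are present. If $\rho>0$, $B>0$, and $\uc>\Delta\E[D_1|Z]$, then both ends of \eqref{eq:NO} lie strictly inside the set obtained without double exclusion. The joint set \eqref{eq:joint} also permits an exact sensitivity analysis. The share of individuals who violate \eqref{eq:de} equals $c-\Delta\E[D_1|Z]$, so a cap on that share is simply a cap on $c$.

The mean restrictions can be replaced by bounds on the outcome. The next result extends Corollary~3 of NO, with the lower limit of the outcome normalized to zero.

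\begin{corollary}[Identified set with bounded response]\label{cor:bdd}\ \\
Suppose that Assumption~\ref{ass:iv} holds and that $0\le Y(d)\le\uy<\infty$ for all $d$. Let $\uc_0$ be given by \eqref{eq:cbar} with $\lr_d=|\Delta_d^+|$ and $\ur_d=|P_{1d}|$ for $d\in\cP$. The identified set for $\theta$ is
\[
\Big[-\uy+\frac{ma-B+\uy b}{\uc_0},\ \ \uy-\frac{(\uy-m)a+B}{\uc_0}\Big].
\]
For $\cD=\{0,1\}^2$, $\uc_0$ equals the right side of \eqref{eq:two}.
\end{corollary}
Appendix~\ref{app:cor} contains the proof.

\subsection{Testing assumptions}

The restrictions found in Section~\ref{sec:movers} are the only ones that the model places on the data.

\begin{proposition}[Necessary and sufficient conditions]\label{prop:test}\ \\
A distribution of $(Z,D,Y)$ with $0<\Prob[Z=1]<1$, $\E|Y|<\infty$, and $a>0$ is consistent with Assumptions~\ref{ass:iv} and \ref{ass:mean} if and only if
\begin{enumerate}
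\item $\Delta_\zero\le0\le\Delta_\one$ as measures;
\item $I_d$ is nonempty for every $d\in\cP$;
\item $\sum_{d\in\min U}\lr_d\le\Delta\Prob[D\in U|Z]$ for every upper set $U\subseteq\cD\setminus\{\zero\}$.
\end{enumerate}
\end{proposition}
Appendix~\ref{app:main} contains the proof. With two parts, the third condition is the single inequality $\lr_{10}+\lr_{01}\le b$. Adding the equality $\lc=\Delta\E[D_1|Z]$ gives all testable implications of the model with double exclusion, for which NO provide necessary sign conditions.

\subsection{Monotone response for each individual}

Assumption~\ref{ass:mean}.1 restricts only averages. We now consider the original form of MTR.

\begin{assumption}[Individual monotone response]\label{ass:ind}\ \\
For a known $\uy\in(0,\infty]$, $0\le Y(d)\le Y(e)\le\uy$ almost surely whenever $d\le e$.
\end{assumption}

This assumption implies Assumptions~\ref{ass:mean}.1 and \ref{ass:mean}.3. It also requires every complier to arrive with an outcome at least as high as the one at departure. Some transitions become impossible, which can lower the largest complier share.

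An \emph{outcome score} is a bounded function $\phi:\cD\times[0,\infty)\to\R$ that is nondecreasing in both arguments. Its step is $\delta_\phi(d,y)=\phi(d,y)-\max_{d'<d}\phi(d',y)$. Given multipliers $\lambda_d\ge0$ for $d\in\cP$ and $\lambda_\one=0$, let $w_\lambda(d,y)=1-\lambda_d(y-m)$ and
\begin{align}\label{eq:F}
F_\lambda(\phi)=\Delta\E[\phi(D,Y)|Z]+\sum_{d\ne\zero}\Big\{\int(w_\lambda-\delta_\phi)^+dP_{1d}-\int(\delta_\phi-w_\lambda)^+d\Delta_d^+\Big\}.
\end{align}
Here and below, a function integrated against a measure with index $d$ is evaluated at $(d,y)$.

\begin{theorem}[Identified set with individual monotone response]\label{thm:manski}\ \\
Suppose that Assumptions~\ref{ass:iv} and \ref{ass:ind} hold.
\begin{enumerate}
\item If $\uy<\infty$, the identified set for $\theta$ is
\[
\Big[\frac{\rho}{\uc_1},\ \ \uy-\frac{(\uy-m)a+B}{\uc_1}\Big],\qquad \uc_1=\inf_\phi F_0(\phi),
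\]
where the infimum is over integer-valued outcome scores.
\item If Assumption~\ref{ass:mean}.2 is also imposed, with $\uy$ finite or infinite, the identified set for $\theta$ is
\[
\Big[\frac{\rho}{\uc_2},\ \ m-\frac{B}{\uc_2}\Big],\qquad \uc_2=\inf_{\lambda\ge0}\ \inf_\phi F_\lambda(\phi),
\]
where the inner infimum is over all outcome scores.
\end{enumerate}
In each case the denominator is the largest possible complier share.
\end{theorem}
Appendix~\ref{app:manski} contains the proof.

The objective $F_0$ has the same three terms as \eqref{eq:cbar}, but the score may now increase in the outcome. The multipliers account for MTS. With two parts, the search for $\uc_1$ reduces to a choice of disjoint outcome intervals. Let $D_\lor=\ind\{D\ne\zero\}$ and, for $s\le t$,
\[
h(s,t)=\Delta\E\big[D_\lor\ind\{Y>s\}+(1-D_\lor)\ind\{Y>t\}\,\big|\,Z\big].
\]

\begin{corollary}[Two parts with individual monotone response]\label{cor:twoind}\ \\
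Under the conditions of Theorem~\ref{thm:manski}.1 with $\cD=\{0,1\}^2$,
\[
\uc_1=a+\inf\Big\{\sum_{i=1}^nh(s_i,t_i)+\Prob\Big[D_1\ne D_2,\ Y\notin\bigcup_{i=1}^n(s_i,t_i]\,\Big|\,Z=1\Big]\Big\},
\]
where the infimum is over $n\ge0$ and real numbers $s_1\le t_1\le s_2\le\dots\le s_n\le t_n$.
\end{corollary}
Appendix~\ref{app:twoind} contains the proof. The two terms in \eqref{eq:two} correspond to one interval that covers the whole support and to no interval at all. The other choices use the additional information in Assumption~\ref{ass:ind}.

\section{Applications}\label{sec:app}

\subsection{A design with hidden movers}

Table~\ref{tab:ex} specifies a population with two parts and a binary outcome. It has $a=b=\Delta\E[D_1|Z]=0.3$, $\rho=B=0.1$, and $m=2/3$. The partial path $10$ has the same probability and the same outcomes in both arms.

\begin{table}[ht]
\centering
\caption{Probabilities of $(D,Y)$ given $Z$ in the example}\label{tab:ex}
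\begin{tabular}{lccccc}
\toprule
$(D,Y)$ & $(00,0)$ & $(00,1)$ & $(10,0)$ & $(11,0)$ & $(11,1)$\\
\midrule
$Z=0$ & 0.5 & 0.2 & 0.3 & 0 & 0\\
$Z=1$ & 0.3 & 0.1 & 0.3 & 0.1 & 0.2\\
\bottomrule
\end{tabular}
\end{table}

Here $I_{10}=[0,0.3]$, so $\lc=0.3$ and the data are consistent with double exclusion. The bounds of NO collapse to the point $1/3$. However, \eqref{eq:two} gives $\uc=0.6$, and without double exclusion the identified set is $[1/6,1/2]$.

Under Assumption~\ref{ass:ind}, the interval $(-1,0]$ in Corollary~\ref{cor:twoind} gives $\uc_1\le0.3+0.2=0.5$. This share is attained by moving mass $0.2$ from $(00,0)$ to $(10,0)$, mass $0.1$ from $(00,1)$ to $(11,1)$, and mass $0.1$ from $(10,0)$ to each of $(11,0)$ and $(11,1)$. The arrivals at $10$ have mean $0\le m$, so $\uc_2=0.5$ as well. Individual monotone response together with MTS narrows the identified set to $[1/5,7/15]$.

\subsection{The four studies of Nibbering and Oosterveen}

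The exact bounds need cell probabilities that NO do not report, and we have not reanalyzed their data. Their estimates do give a conservative lower bound. The inequality $\theta\ge\rho/c$ uses only Assumptions~\ref{ass:iv} and \ref{ass:mean}.1, and $c\le\Delta\E[D_1+D_2|Z]$. For $\rho\ge0$, the IV estimand with treatment $D_1+D_2$ is therefore a lower bound on the LAFTE. Corollary~4 of NO uses this estimand to bound an average of full and partial effects.

\begin{table}[ht]
\centering
\caption{Estimated lower bounds on the LAFTE}\label{tab:emp}
\begin{tabular}{lcc}
\toprule
 & With double exclusion & Without double exclusion\\
\midrule
Oregon health insurance & 0.081 (0.024) & 0.056 (0.016)\\
LinkedIn training & 0.176 (0.066) & 0.098 (0.039)\\
Elite university & 0.532 (0.233) & 0.466 (0.215)\\
Village-based schools & restriction rejected & 0.679 (0.090)\\
\bottomrule
\end{tabular}

\smallskip
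\parbox{0.9\textwidth}{\footnotesize Notes: the entries are the second stage estimates for $D_1$ and $D_1+D_2$ in the appendix of NO, obtained with their controls. Standard errors are in parentheses.}
\end{table}

In Table~\ref{tab:emp}, all four lower bounds without double exclusion are positive and significant at the 5\% level. For the village-based schools, where the bounds of NO do not apply, the estimate implies that full enrollment raises the test scores of compliers by at least $0.679$ standard deviations. The last column estimates the sharp lower bound whenever $\uc=\Delta\E[D_1+D_2|Z]$.

\section{Conclusion}\label{sec:conc}

The double exclusion restriction serves one purpose in the identification of the LAFTE, which is to fix the complier share. Without it the share lies in an interval that can be computed for any number of parts, and this interval determines the exact identified set. The same approach gives sharp bounds under a bounded response and under individual monotone response.

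The analysis keeps a binary instrument with a monotone effect on the treatment path, and it concerns identification only. We do not treat covariates or multivalued instruments, and we leave inference on the minimum in \eqref{eq:cbar} open.

\newpage
\appendix

\section{Proof of Lemmas~\ref{lem:arr} and \ref{lem:int}}\label{app:lem}

\paragraph{Lemma~\ref{lem:arr}.}
By independence and exclusion, $P_{zd}=\Prob[D(z)=d,\,Y(d)\in\cdot\,]$. Let $S_d=\Prob[D(0)=D(1)=d,\,Y(d)\in\cdot\,]$. Then
\[
P_{1d}=S_d+M_d,\qquad P_{0d}=S_d+N_d.
\]
Hence $M_d-N_d=\Delta_d$ and $M_d\le P_{1d}$. Since $M_d\ge0$ and $M_d\ge\Delta_d$, we have $M_d\ge\Delta_d^+$. Every complier has $D(0)<D(1)$, so none arrives at $\zero$ or departs from $\one$. This proves part 1.

It follows that $M_\one=\Delta_\one$ and $N_\zero=-\Delta_\zero$, which gives parts 2 and 3. Part 4 is the identity $\sum_d\int y\,d\Delta_d=\sum_d\int y\,dM_d-\sum_d\int y\,dN_d$. For part 5, monotonicity gives $\Delta\Prob[D\in U|Z]=\Prob[D(0)\notin U,\,D(1)\in U]$, and every complier with $D(1)\in\min U$ has $D(0)\notin U$. \qed

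\paragraph{Lemma~\ref{lem:int}.}
The measures between $\Delta_d^+$ and $P_{1d}$ are $M=\Delta_d^++\nu$ with $0\le\nu\le O_d$. Among such $\nu$ of mass $x$, the integral $\int y\,d\nu$ is smallest for the lowest mass $x$ of $O_d$ and largest for the highest mass $x$, where an atom is split if necessary. Mixtures give all intermediate values. Thus $\int y\,dM$ ranges over
\[
\Big[\eta_d+\int_0^xQ_d,\ \ \eta_d+\int_{|O_d|-x}^{|O_d|}Q_d\Big].
\]
This range contains a point between $\int y\,d\Delta_d$ and $mr$ exactly when \eqref{eq:trim} holds. The left side of \eqref{eq:trim} is continuous and convex in $x$, and the right side is continuous and concave. So $I_d$ is a closed interval or empty.

Under Assumption~\ref{ass:mean}, Lemma~\ref{lem:arr} gives
\begin{align*}
\int y\,dM_d&\le\E[Y(\one)\ind\{C,D(1)=d\}]\le mr_d,\\
\int y\,dM_d-\int y\,d\Delta_d=\int y\,dN_d&\ge\E[Y(\zero)\ind\{C,D(0)=d\}]\ge0.
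\end{align*}
Hence $r_d\in I_d$. Under the conditions in the last claim of the lemma, $M=P_{1d}$ satisfies the constraints in \eqref{eq:Id}. \qed

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:test}}\label{app:main}

Write $\Delta p_d=\Delta\Prob[D=d|Z]$ and set $r_\zero=0$. For a vector $r$ and a set of paths $A$, write $r(A)=\sum_{d\in A}r_d$. Let $\cR$ be the set of vectors $r$ with $r_d\in I_d$ for $d\ne\zero$ that satisfy \eqref{eq:upper}. Every $r\in I_d$ satisfies $r\ge\max\{\Delta p_d,0\}$.

\paragraph{Step 1: necessity.}
Suppose that the assumptions hold. By Lemmas~\ref{lem:arr} and \ref{lem:int}, $\Delta_\zero\le0\le\Delta_\one$ and the true arrivals lie in $\cR$. Lemma~\ref{lem:arr}.4 and MTR give
\[
c\theta=\rho+\E[(Y(\one)-Y(D(1)))\ind\{C\}]+\E[(Y(D(0))-Y(\zero))\ind\{C\}]\ge\rho.
\]
MTS and Lemma~\ref{lem:arr}.2 give $\E[Y(\one)\ind\{C\}]\le mc$. Positive response and Lemma~\ref{lem:arr}.3 give $\E[Y(\zero)\ind\{C\}]\ge B$. Therefore $\rho\le c\theta\le mc-B$.

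\paragraph{Step 2: from arrivals to transitions.}
Suppose that $\Delta_\zero\le0\le\Delta_\one$, and let $r\in\cR$. Put $n_d=r_d-\Delta p_d\ge0$, and note that $n(\cD)=r(\cD)$. We seek numbers $\pi_{de}\ge0$, indexed by the pairs $d<e$, such that
\begin{align}\label{eq:flow}
\sum_{e>d}\pi_{de}=n_d,\qquad\sum_{d<e}\pi_{de}=r_e.
\end{align}
By the supply--demand theorem \citep{gale}, such numbers exist if and only if $n(A)\le r(A^\uparrow)$ for every $A\subseteq\cD$, where $A^\uparrow=\{e:e>d\text{ for some }d\in A\}$. The set $U=A\cup A^\uparrow$ is an upper set, and $A^\uparrow=U\setminus\min U$. Hence
\[
n(A)\le n(U)=r(U)-\Delta p(U)\le r(U)-r(\min U)=r(A^\uparrow).
\]
The second inequality is \eqref{eq:upper} if $\zero\notin U$. Otherwise $U=\cD$ and $\Delta p(U)=r(\min U)=0$.

Conversely, \eqref{eq:flow} implies \eqref{eq:upper}. Indeed, $\Delta p(U)$ then equals the flow into $U$ from outside, which includes all flow into $\min U$.

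\paragraph{Step 3: construction of a population.}
Take $r$ and $\pi$ as in Step 2. For $d\in\cP$, choose a measure $M_d$ of mass $r_d$ that satisfies the constraints in \eqref{eq:Id}. Put $M_\zero=0$ and $M_\one=\Delta_\one$. The measures $N_d=M_d-\Delta_d$ and $S_d=P_{1d}-M_d=P_{0d}-N_d$ are nonnegative, and $|N_d|=n_d$.

Fix $t\in[0,1]$. Draw $Z$ from its observed distribution, independently of the following population.
\begin{itemize}
\item A share $|S_d|$ has $D(0)=D(1)=d$. All its potential outcomes equal one draw from $S_d/|S_d|$.
\item A share $\pi_{de}$ has $D(0)=d$ and $D(1)=e$. It has $Y(d)=V_0\sim N_d/n_d$ and $Y(e)=V_1\sim M_e/r_e$. If $e\ne\one$, then $Y(\one)$ equals $V_1$ with probability $1-t$ and a draw from $\Delta_\one/a$ with probability $t$. If $d\ne\zero$, then $Y(\zero)$ equals $V_0$ with probability $1-t$ and $0$ with probability $t$. The remaining potential outcomes equal $V_0$, and all draws are independent.
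\end{itemize}
The shares sum to $\sum_d(|S_d|+r_d)=1$. By \eqref{eq:flow}, the population generates $S_d+N_d=P_{0d}$ when $Z=0$ and $S_d+M_d=P_{1d}$ when $Z=1$. It satisfies Assumption~\ref{ass:iv} and has $c=r(\cD)$.

Consider a type $(d,e)$ with positive share. By \eqref{eq:Id}, $\E V_1\le m$, with equality if $e=\one$. The mean of $Y(\one)$ is $(1-t)\E V_1+tm$, which lies between $\E V_1$ and $m$. If $d\ne\zero$, then $\E V_0\ge0$ by \eqref{eq:Id}. The mean of $Y(\zero)$ is then $(1-t)\E V_0$, which lies between $0$ and $\E V_0$. So Assumption~\ref{ass:mean} holds, and it holds separately for every type. Summing over types gives
\[
c\theta=(1-t)\rho+t(mc-B).
\]

\paragraph{Step 4: the testable implications and the joint set.}
By Steps 1 and 3, the data are consistent with the assumptions exactly when $\Delta_\zero\le0\le\Delta_\one$ and $\cR$ is nonempty. Lowering a coordinate of $r$ preserves \eqref{eq:upper}. Thus $\cR$ is nonempty exactly when the sets $I_d$ are nonempty and the vector $(\lr_d)$ satisfies \eqref{eq:upper}. This proves Proposition~\ref{prop:test}.

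The set $\cR$ is convex and compact. So $r(\cD)$ ranges over the interval from $\lc$ to $\max_{r\in\cR}r(\cD)$, and $\lc\ge a>0$. By Steps 1 and 3, the values of $\theta$ that are possible with a given $c$ in this interval form the nonempty interval $[\rho/c,\ m-B/c]$. Its endpoints are continuous and monotone in $c$, which gives the stated projection onto $\theta$. If $Y\ge0$, then $B=\int y\,dN_\zero\ge0$. It remains to show that the maximum equals \eqref{eq:cbar}.

\paragraph{Step 5: the largest complier share.}
By Step 2, $\max_{r\in\cR}r(\cD)$ is the value of the feasible and bounded linear program
\[
\max_{\pi\ge0}\sum_{d<e}\pi_{de}\quad\text{subject to}\quad
\sum_{d<e}\pi_{de}-\sum_{f>e}\pi_{ef}=\Delta p_e\ \ (e\in\cD),\qquad\sum_{d<e}\pi_{de}\in I_e\ \ (e\ne\zero).
\]
Attach a real multiplier $\phi(e)$ to each equality. The Lagrangian is
\[
\sum_e\phi(e)\Delta p_e+\sum_{d<e}\pi_{de}\,(1-\phi(e)+\phi(d)).
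\]
For a given inflow to $e$, it is maximized by drawing that inflow from a path $d<e$ with the largest $\phi(d)$. By linear programming duality, the value of the program is the minimum over $\phi\in\R^\cD$ of
\[
F(\phi)=\sum_e\phi(e)\Delta p_e+\sum_{e\ne\zero}\max_{r\in I_e}\,(1-\delta_\phi(e))\,r,
\]
and this minimum is attained.

A minimizer can be taken to be nondecreasing. Replace $\phi(e)$ by $\max_{d\le e}\phi(d)$ for all $e$. This leaves $\phi(\zero)$ and every $\max_{d<e}\phi(d)$ unchanged. With these held fixed, the terms of $F$ with index $e$ are a maximum of affine functions of $\phi(e)$ with slopes $\Delta p_e-r\le0$. So $F$ does not increase.

A minimizer can also be taken to be integer-valued. For $\xi$ uniform on $[0,1)$, let $\phi_\xi=\lfloor\phi+\xi\rfloor$, which is nondecreasing and has mean $\phi$. Its step is
\[
\delta_{\phi_\xi}(e)=\lfloor\phi(e)+\xi\rfloor-\big\lfloor\max_{d<e}\phi(d)+\xi\big\rfloor.
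\]
This step has mean $\delta_\phi(e)$ and takes only the values $\lfloor\delta_\phi(e)\rfloor$ and $\lceil\delta_\phi(e)\rceil$. The function $\delta\mapsto\max_{r\in I_e}(1-\delta)r$ is affine between consecutive integers. Hence $F(\phi_\xi)$ has mean $F(\phi)$, and some $\phi_\xi$ is a minimizer. On scores, $F$ is the objective in \eqref{eq:cbar}. \qed

\section{Proof of Corollaries~\ref{cor:closed}, \ref{cor:de}, and \ref{cor:bdd}}\label{app:cor}

\paragraph{Corollary~\ref{cor:closed}.}
In a layered design, a nonempty upper set without $\zero$ has the form $U=A\cup L_{k+1}\cup\dots\cup L_n$, where $k\ge1$ and $A=\min U$ is a nonempty subset of $L_k$. Since $r_d\ge\Delta p_d$ for $d\in L_k\setminus A$, the inequality \eqref{eq:upper} for $U$ follows from the one with $A=L_k$. Thus $\cR$ is defined by $r_d\in I_d$ and
\[
r(L_k)\le\Delta p(L_k\cup\dots\cup L_n),\qquad k=1,\dots,n.
\]
The set $\cR$ is nonempty and the layers can be maximized separately, which gives the formula. For two parts, $L_1=\{10,01\}$ and the two first stages are $b$ and $a$. Equation~\eqref{eq:two} follows from $a+b=\Delta\E[D_1+D_2|Z]$ and the last claim of Lemma~\ref{lem:int}. \qed

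\paragraph{Corollary~\ref{cor:de}.}
By monotonicity, $c=\Delta\E[D_1|Z]+\Prob[C,\,D_1(1)=D_1(0)]$. The last term is zero exactly when \eqref{eq:de} holds. So $\lc\ge\Delta\E[D_1|Z]$, and imposing \eqref{eq:de} amounts to intersecting \eqref{eq:joint} with the line $c=\Delta\E[D_1|Z]$. This gives the consistency condition and \eqref{eq:NO}.

For $T=2$, condition \eqref{eq:de} allows the second part to be written as a function $D_2(d_1)$ of the first. In the population of Step 3 above, each type that arrives at $\one$ has mean $m$ for $Y(\one)$, and every other complier type has mean at most $m$. Both MTS inequalities of NO therefore hold, as do their MTR and positive response conditions. \qed

\paragraph{Corollary~\ref{cor:bdd}.}
Repeat the proof in Appendix~\ref{app:main} with $I_d=[\,|\Delta_d^+|,|P_{1d}|\,]$ for $d\in\cP$, omitting the constraints on means. It shows that the largest complier share is $\uc_0$. By Lemma~\ref{lem:arr},
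\[
c\theta=ma-B+\E[Y(\one)\ind\{C,D(1)\in\cP\}]-\E[Y(\zero)\ind\{C,D(0)\in\cP\}].
\]
The two events have probabilities $c-a$ and $c-b$. The potential outcomes in these two terms are never observed, so the construction in Step 3 can give them any values in $[0,\uy]$. For a given $c$, the LAFTE therefore ranges over
\[
\Big[-\uy+\frac{ma-B+\uy b}{c},\ \ \uy-\frac{(\uy-m)a+B}{c}\Big].
\]
Both numerators are nonnegative, because $0\le m\le\uy$ and $0\le B\le\uy b$. The intervals are thus nested, and the widest has $c=\uc_0$. The closed form follows as in Corollary~\ref{cor:closed}. \qed

\section{Proof of Theorem~\ref{thm:manski}}\label{app:manski}

Let $\mathcal X=\cD\times[0,\infty)$, and let $P_z$ be the distribution of $(D,Y)$ given $Z=z$. Write $(d,y)\prec(e,y')$ if $d<e$ and $y\le y'$. Let $\Gamma_1$ be the set of joint distributions of $(X_0,X_1)$ with marginals $P_0$ and $P_1$ under which, almost surely, $X_0=X_1$ or $X_0\prec X_1$.

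For $\gamma\in\Gamma_1$, let $c(\gamma)$ be the probability that $X_0\prec X_1$, and let $M_d$ be the measure of the arrivals at $d$. As in Lemma~\ref{lem:arr}, $\Delta_d^+\le M_d\le P_{1d}$ and $M_\zero=0$. Let $\Gamma_2$ consist of the $\gamma\in\Gamma_1$ with $\int(y-m)\,dM_d\le0$ for all $d\in\cP$. In part $j$ of the theorem we work with $\Gamma_j$ and a constant $\kappa_j$, where $\kappa_1=\uy$ and $\kappa_2=m$.

\paragraph{Step 1: the bounds for a given complier share.}
Under the assumptions of part $j$, the pair defined by $X_z=(D(z),Y(D(z)))$ has a distribution in $\Gamma_j$. In particular, $\Gamma_j$ is nonempty. Compliers who arrive at a partial path have a mean of at most $\kappa_j$ for $Y(\one)$. The argument in Step 1 of Appendix~\ref{app:main} then gives
\begin{align}\label{eq:givenc}
\frac{\rho}{c}\le\theta\le\kappa_j-\frac{(\kappa_j-m)a+B}{c}.
\end{align}

Conversely, take $\gamma\in\Gamma_j$, and write $X_0=(d,V_0)$ and $X_1=(e,V_1)$. Set $D(0)=d$ and $D(1)=e$. Set $Y(f)=V_0$ for $f\le d$ and $Y(f)=V_1$ for all other paths $f$. With an independent $Z$, this population reproduces the data, satisfies the assumptions of part $j$, and attains the lower bound in \eqref{eq:givenc} with $c=c(\gamma)$.

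Now make two changes for the compliers. If $d\ne\zero$, set $Y(\zero)=0$. If $e\ne\one$, set $Y(\one)=\max\{V_1,q_e\}$, where $q_e\in[0,\kappa_j]$ makes the mean of $Y(\one)$ among the arrivals at $e$ equal to $\kappa_j$. Such a $q_e$ exists by continuity, because this mean is at most $\kappa_j$ at $q_e=0$ and at least $\kappa_j$ at $q_e=\kappa_j$. The changes preserve the data and the assumptions, and they attain the upper bound. Mixtures of the two populations attain every value in between.

Both $\rho$ and $(\kappa_j-m)a+B$ are nonnegative, so the intervals \eqref{eq:givenc} widen as $c$ grows. It remains to show that $\max_{\gamma\in\Gamma_j}c(\gamma)$ is attained and equals $\uc_j$.

\paragraph{Step 2: duality for fixed multipliers.}
Fix $\lambda\ge0$ and write $w=w_\lambda$. Define $\ell(x,x')=w(x')$ if $x\prec x'$, $\ell(x,x')=0$ if $x=x'$, and $\ell(x,x')=-\infty$ otherwise. The sets $\{x\prec x'\}$ and $\{x=x'\}$ are closed and disjoint. So $\ell$ is upper semicontinuous, and it is bounded above because $y\ge0$. For $\gamma\in\Gamma_1$ let
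\[
L(\gamma,\lambda)=\int\ell\,d\gamma=\sum_{d\ne\zero}\int w\,dM_d=c(\gamma)-\sum_{d\in\cP}\lambda_d\int(y-m)\,dM_d.
\]
We claim that
\begin{align}\label{eq:dual}
\max_{\gamma\in\Gamma_1}L(\gamma,\lambda)=\inf_\phi F_\lambda(\phi),
\end{align}
where the infimum is over all outcome scores.

If $x\prec x'$, then $\phi(x')-\phi(x)\ge\delta_\phi(x')$. Hence $\Delta\E[\phi(D,Y)|Z]\ge\sum_{d\ne\zero}\int\delta_\phi\,dM_d$, and
\[
L(\gamma,\lambda)\le\Delta\E[\phi(D,Y)|Z]+\sum_{d\ne\zero}\int(w-\delta_\phi)\,dM_d\le F_\lambda(\phi).
\]
The last inequality uses $\Delta_d^+\le M_d\le P_{1d}$.

For the reverse inequality we use Kantorovich duality \citep[Theorem~5.10(i)]{villani}. On a Polish space, and for an upper semicontinuous $\ell$ that is bounded above and may equal $-\infty$, it states the following. The maximum of $\int\ell\,d\gamma$ over all couplings of $P_0$ and $P_1$ equals the infimum of $\int v\,dP_1-\int u\,dP_0$ over bounded continuous $u$ and $v$ with $v(x')-u(x)\ge\ell(x,x')$ everywhere. Couplings outside $\Gamma_1$ give $-\infty$, so this maximum is the left side of \eqref{eq:dual}.

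Take such a pair $(u,v)$, and note that $v\ge u$. Define the outcome score
\[
\phi(d,y)=\sup\{u(d',y'):d'\le d,\ y'\le y\},
\]
and for $d\ne\zero$ put $\psi(d,y)=w(d,y)+\max_{d'<d}\phi(d',y)$. Then $\phi\ge u$. Also $v\ge\psi$, because $\max_{d'<d}\phi(d',y)$ is the supremum of $u(x)$ over $x\prec(d,y)$. Substituting $w-\delta_\phi=\psi-\phi$ and $\Delta_d^+=P_{1d}-O_d$ into \eqref{eq:F} gives, for any outcome score and its associated $\psi$,
\begin{align}\label{eq:Falt}
F_\lambda(\phi)=\int\phi\,d\Delta_\zero+\sum_{d\ne\zero}\Big\{\int\psi\,dP_{1d}-\int\phi\,dP_{0d}+\int(\phi-\psi)^+dO_d\Big\}.
\end{align}
Since $\Delta_\zero\le0$ and $u\le\min\{\phi,v\}$,
\[
\int\phi\,d\Delta_\zero\le\int u\,d\Delta_\zero\le\int v\,dP_{1\zero}-\int u\,dP_{0\zero}.
\]
For $d\ne\zero$, the functions $v-\psi$ and $\phi-u$ are nonnegative, and their sum is at least $\phi-\psi$ because $v\ge u$. As $O_d$ is dominated by both $P_{0d}$ and $P_{1d}$,
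\[
\int(\phi-\psi)^+dO_d\le\int(v-\psi)\,dP_{1d}+\int(\phi-u)\,dP_{0d}.
\]
Inserting both bounds into \eqref{eq:Falt} gives $F_\lambda(\phi)\le\int v\,dP_1-\int u\,dP_0$. This proves \eqref{eq:dual}.

\paragraph{Step 3: part 1.}
Take $\lambda=0$, so that $L(\gamma,0)=c(\gamma)$. The functions $(1-\delta)^+$ and $(\delta-1)^+$ are affine between consecutive integers. The rounding in Step 5 of Appendix~\ref{app:main}, together with Fubini's theorem, shows that $F_0(\lfloor\phi+\xi\rfloor)$ has mean $F_0(\phi)$. The infimum in \eqref{eq:dual} is therefore unchanged when restricted to integer-valued outcome scores.

\paragraph{Step 4: part 2.}
The set $\Gamma_1$ is convex and weakly compact, since it consists of the couplings of two fixed marginals that are supported on a closed set. The function $L$ is finite, affine in each argument, upper semicontinuous in $\gamma$, and continuous in $\lambda$. Under these conditions the minimax theorem of \citet{sion} gives
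\[
\max_{\gamma\in\Gamma_1}\ \inf_{\lambda\ge0}L(\gamma,\lambda)=\inf_{\lambda\ge0}\ \max_{\gamma\in\Gamma_1}L(\gamma,\lambda).
\]
The maximum on the left is attained because an infimum of upper semicontinuous functions is upper semicontinuous. The inner infimum equals $c(\gamma)$ on $\Gamma_2$ and $-\infty$ elsewhere. By \eqref{eq:dual}, the right side is $\uc_2$. \qed

\section{Proof of Corollary~\ref{cor:twoind}}\label{app:twoind}

A subscript $\cP$ denotes the sum over the two partial paths, and $p=|P_{1\cP}|$. A half-line is an upper set of $[0,\infty)$, possibly empty. Define the signed measures $H=P_{0\cP}-\Delta_\one$ and $G=P_{1\cP}+\Delta_\zero$. For half-lines $A\supseteq E$, let
\[
h(A,E)=(\Delta_\cP+\Delta_\one)(A)+\Delta_\zero(E),\qquad
\sigma(A,E)=P_{1\cP}(A\setminus E)-h(A,E)=H(A)-G(E).
\]
Let $\Sigma$ be the supremum of $\sum_i\sigma(A_i,E_i)$ over finite chains $A_1\supseteq E_1\supseteq A_2\supseteq E_2\supseteq\cdots$. Closed or empty half-lines are limits of half-lines $(t,\infty)$, and the approximation can preserve the nesting. The corollary is therefore equivalent to $\uc_1=a+p-\Sigma$.

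\paragraph{Upper bound.}
Take $\gamma\in\Gamma_1$ and half-lines $A\supseteq E$. No complier leaves the set
\[
W=\{(d,y):d\ne\zero,\ y\in A\}\cup\{(\zero,y):y\in E\},
\]
so the mass that enters $W$ is $P_1(W)-P_0(W)=h(A,E)$. A complier who arrives at a partial path with an outcome in $A\setminus E$ departs from $\zero$ with an outcome outside $E$, and thus enters $W$. Hence $M_\cP(A\setminus E)\le h(A,E)$. With $S_\cP=P_{1\cP}-M_\cP$, this gives
\begin{align}\label{eq:sigma}
\sigma(A,E)\le S_\cP(A\setminus E)\le O_\cP(A\setminus E).
\end{align}
The sets $A_i\setminus E_i$ in a chain are disjoint, so $c(\gamma)=a+p-|S_\cP|\le a+p-\Sigma$.

\paragraph{Lower bound.}
Let $\phi$ be an integer-valued outcome score. Adding a constant does not change $F_0$, so we may assume $\phi\ge0$. Put $f=\phi(\zero,\cdot)$ and $g=\max\{\phi(10,\cdot),\phi(01,\cdot)\}$. In \eqref{eq:Falt}, $\psi=f+1$ at the partial paths and $\psi=g+1$ at $\one$.

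The term of a partial path is nonincreasing in $\phi$, because $O_d\le P_{0d}$. It therefore does not increase when $\phi(d,\cdot)$ is replaced by $g$. The term of $\one$ is at least $\int(g+1)\,d\Delta_\one$, because $O_\one=P_{0\one}$. Let $A_k=\{g\ge k\}$ and $E_k=\{f\ge k\}$ for $k=1,\dots,\max g$. These bounds give
\begin{align}\label{eq:uncross}
F_0(\phi)\ge a+p-\sum_k\sigma(A_k,E_k)+\int\Big(\sum_k\ind_{A_k\setminus E_k}-1\Big)^+dO_\cP.
\end{align}
The sequences $(A_k)$ and $(E_k)$ are decreasing, and $A_k\supseteq E_k$.

Suppose that $A_{k+1}$ strictly contains $E_k$ for some $k$. Replace the two pairs with indices $k$ and $k+1$ by the single pair $(A_k,E_{k+1})$. The sum of the $\sigma$ terms falls by $\sigma(A_{k+1},E_k)$, which is at most $O_\cP(A_{k+1}\setminus E_k)$ by \eqref{eq:sigma}. The sum of indicators falls by one on $A_{k+1}\setminus E_k$, where it was at least two, and is unchanged elsewhere. The integral thus falls by exactly $O_\cP(A_{k+1}\setminus E_k)$. So the right side of \eqref{eq:uncross} does not increase, and the nesting properties are preserved.

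After finitely many replacements, $E_k\supseteq A_{k+1}$ for all $k$. The pairs then form a chain and the integral vanishes, so $F_0(\phi)\ge a+p-\Sigma$. Taking the infimum over $\phi$ completes the proof. \qed

\end{document}
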